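\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eg}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}

\title{On the generalized scaling of structure functions at viscous
scales in Navier-Stokes flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this letter we determine for which orders Generalized Extended Self
Similarity (G-ESS) can hold down to the viscous scales of stationary
Navier-Stokes flows obeying Kolmogorov's bound on the absolute third order
structure function.

We prove that, at the scales which carry the dissipation, G-ESS holds between
the orders $2$ and $3$ with a universal slope. With the inertial range slope, it
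can hold at all scales and all orders $p\ge p_0$ if and only if $p_0\ge3$ or the
scaling exponents are affine between $\max(p_0,3/2)$ and $3$. For the
She-Leveque exponents it fails by a power of the Reynolds number, which we
compute. These obstructions cover large scale forcing, while the examples proving
their optimality are forced at all scales. We also show that no cascade with
independent multipliers can join a multifractal inertial range to the viscous
scales.
\end{abstract}

\newpage

Anomalous scaling in fully developed turbulence is usually described through the
moments of the longitudinal velocity increments. In the inertial range one writes
\be
S_p(r)=\av{|\delta v(r)|^p}\sim(\eg L)^{p/3}(r/L)^{\zeta(p)},
\label{eq:scaling}
\ee
where $\eg$ is the mean dissipation and $L$ the integral scale. The Kolmogorov
1941 theory gives $\zeta(p)=p/3$. The measured exponents are close to this value
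at $p=3$, but lie on a concave curve \cite{frisch}.

Power laws in $r$ are lost when viscosity becomes important. Extended Self
Similarity \cite{ess} recovers part of the scaling range by using $S_3$ in place of
$r$. Benzi, Biferale, Ciliberto, Struglia and Tripiccione \cite{gess} went further
and proposed that
\be
G_p(r)=G_q(r)^{\rho(p,q)},\qquad
G_p=\frac{S_p}{S_3^{p/3}},\qquad
\rho(p,q)=\frac{\zeta(p)-p/3}{\zeta(q)-q/3},
\label{eq:gess}
\ee
at \emph{every} scale, however small. This relation (G-ESS) agreed with their data
within about $3\%$. They accompanied it with a generalized refined similarity
hypothesis, also meant for all scales:
\be
G_p(r)\sim\av{(\eg_r/\eg)^{p/3}},
\label{eq:krs}
\ee
where $\eg_r$ is the dissipation averaged over a region of size $r$.

The status of (\ref{eq:gess}) has been debated by means of models and data. The
multifractal model postulates a fluctuating viscous cutoff, placed where the local
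Reynolds number is one \cite{pv,fv}. Its conflict with G-ESS was pointed out in
\cite{gess,long}, where G-ESS was preferred and a multiplicative process reaching
the viscous range was proposed. On the other hand, simulations show a change of
slope in a Fourier space version of (\ref{eq:gess}) \cite{dsp}, and the fluctuating
cutoff accounts for several features of the near dissipation range
\cite{meneveau,ccl}. On the side of the equations, bounds on $S_3$ are known to
control the mean dissipation \cite{cet,de}, and estimates for weak solutions have
been put in correspondence with the multifractal model \cite{dg,gv}. To our
knowledge, whether the Navier-Stokes equations allow (\ref{eq:gess}) has not been
decided.

This letter has two purposes. The first is to derive from the equations, with no
closure and no cutoff model, the form which G-ESS takes at viscous scales
(Theorem 1). The second is to find exactly when this form can agree with the
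inertial range one (Theorem 2), and to draw the consequences for multiplicative
cascades and for (\ref{eq:krs}) (Theorems 3 and 4).

The physical reason for the results is the following. At a scale $\ell$ where energy
is dissipated, increments much weaker than $\nu/\ell$ cannot be sustained against the
viscosity $\nu$. Increments much stronger than $\nu/\ell$ would make $S_3$ too large
if they carried the dissipation. All the moments between the orders $2$ and $3$ are
then governed by one amplitude.

We consider the equations
\be
\partial_t v+P\,\nabla\cdot(v\otimes v)=\nu\Delta v+f,\qquad
\nabla\cdot v=\nabla\cdot f=0,
\label{eq:ns}
\ee
in a periodic cube of side $L$, where $P$ projects on solenoidal fields. By a
\emph{flow} we mean a random pair $(v,f)$, stationary in time, which solves
(\ref{eq:ns}) in the sense of distributions, with $\av{|v|^3}<\infty$ and
$0<\eg=\nu\av{|\nabla v|^2}<\infty$. Smoothness, homogeneity and isotropy are not
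assumed. We set $D_yv=v(x+y)-v(x)$ and $\delta v(r)=e\cdot D_{re}v$. Brackets denote
the average over the ensemble, the cube and the unit vector $e$, and
$\|g\|_p=\av{|g|^p}^{1/p}$. The positive constants $c,C$ may depend on the orders and
exponents involved, but never on the flow or on the scale.

Fix a smooth $\psi\ge0$, supported in $[1/2,2]$, with
$\sum_{j\in\mathbb Z}\psi(2^js)=1$ for $s>0$. Let $v_r$ and $f_r$ be the band-passed
fields, obtained by multiplying the Fourier coefficients by $\psi(r|k|)$. They vanish
for $r>L$. The \emph{Kolmogorov constant} of the flow is the smallest $A\ge1$ such that
\be
S_3(r)\le A\eg r,\qquad \|f_r\|_{3/2}\le(A\eg)^{2/3}r^{-1/3}
\qquad\mbox{for all } r>0.
\label{eq:A}
\ee
We only consider flows with $A<\infty$. The first condition expresses $\zeta(3)=1$.
The second is satisfied by any force with
$\|f\|_{3/2}\le c(A\eg)^{2/3}L^{-1/3}$, which is the natural size of a large scale
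stirring. It also admits much rougher forces.

Let $\eta=(\nu^3/\eg)^{1/4}$, and let $d(r)=\nu\|\nabla v_r\|_2^2/\eg\le1$ be the
share of the dissipation in the band $r$. Since $\sum_j\psi(2^js)^2\ge1/2$, we have
$\sum_jd(2^{-j}\eta)\ge1/2$. Since $\sum_j(1+j^2)^{-1}<4$, every flow has a scale
\be
\ell=2^{-j}\eta,\quad j\in\mathbb Z,\qquad\mbox{with}\qquad
d(\ell)\ge\frac1{8(1+j^2)}.
\label{eq:ell}
\ee
We call any such $\ell$ a \emph{dissipative scale}. Finally, put
$\Lambda_p(r)=\eg\,\nu^{p-3}r^{4-p}$.

\begin{theorem}
For every flow and every $r>0$,
\be
\frac{S_p(r)}{\Lambda_p(r)}\ge c\,\frac{d(r)^{2p-3}}{A^{2p-4}}\quad(p\ge2),
\qquad
\frac{S_p(r)}{\Lambda_p(r)}\le A^{p-2}\quad(2\le p\le3).
\label{eq:two}
\ee
In particular, at a dissipative scale and for $2\le p\le3$,
\be
c\left(\frac{d(\ell)}{A}\right)^{3}\le
\frac{G_p(\ell)}{(\ell/\eta)^{4(3-p)/3}}
\le C\left(\frac{A}{d(\ell)}\right)^{3}.
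\label{eq:viscous}
\ee
\end{theorem}

Thus, up to powers of $A$ and of $1+|\log(\eta/\ell)|$, relation (\ref{eq:gess}) does
hold at $\ell$ for $2\le p,q<3$, but with the universal slope
\be
\rho_{\rm visc}(p,q)=\frac{3-p}{3-q}.
\label{eq:slope}
\ee
No scaling range is needed for this statement. An affine dependence of $\log S_p$ on
$p$ is what the model of \cite{fv} predicts in its intermediate dissipation range.
Here it follows from (\ref{eq:ns}).

Let us first collect three kinematic facts, valid for $p\ge1$. Two are standard
\cite{bcd}: Bernstein's inequalities,
$c\|v_r\|_p\le r\|\nabla v_r\|_p\le C\|v_r\|_p$, and, for $0<s<1$,
\be
\|v_r\|_p\le Br^s\ \mbox{ for all } r
\quad\Longrightarrow\quad
\|D_yv\|_p\le CB|y|^s\ \mbox{ for all } y.
\label{eq:besov}
\ee
The latter follows by summing $\|D_yv_r\|_p\le C\min(1,|y|/r)\|v_r\|_p$ over dyadic $r$.
The third is that longitudinal increments control the bands:
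\be
\av{|v_r|^p}\le C\,S_p(r).
\label{eq:band}
\ee
Indeed, let $Tv$ be the average of $e\,\delta v(r)$ over $e$, so that
$\av{|Tv|^p}\le S_p(r)$. On solenoidal fields $T$ is the Fourier multiplier
$-\gamma(r|k|)$, where
\[
\gamma(s)=\frac14\int_{-1}^1(1-t^2)(1-\cos st)\,dt>0\qquad(s>0).
\]
Hence $v_r$ is obtained from $Tv$ by the smooth, compactly supported multiplier
$-(\psi/\gamma)(r|k|)$. The $L^1$ norm of its kernel does not depend on $r$, which
gives (\ref{eq:band}).

The dynamics enters only through the next estimate. Its ingredients are a commutator
identity of the type introduced in \cite{cet} and the $L^p$ energy method for
band-passed fields \cite{bcd,danchin}. The same damping mechanism is used for H\"older
continuous solutions in \cite{chang}.

\begin{lemma}
Let $1<p\le3/2$ and $0<s<1$. If $S_{2p}(r)\le(Br^s)^{2p}$ for all $r\le L$, then
\be
\nu\|v_r\|_p\le C\left(B^2r^{1+2s}+r^2\|f_r\|_p\right).
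\label{eq:damp}
\ee
\end{lemma}

\begin{proof}
Let $M^r(y)=r^{-3}M(y/r)$ be the kernel of $\psi(r|k|)P$, a matrix of Schwartz
functions on $\mathbb R^3$. Write $w=v_r$ and $v'=v(x-y)$. The filtered nonlinear term
is $\int\partial_lM^r_{ij}(y)\,v'_jv'_l\,dy$. In it we substitute
\[
v'_jv'_l=(v'-v)_j(v'-v)_l+v_jv'_l+v'_jv_l-v_jv_l .
\]
The second term gives zero by incompressibility, the third gives $v\cdot\nabla w_i$,
and the fourth gives zero. Therefore
\[
\partial_tw+v\cdot\nabla w-\nu\Delta w=F,\qquad
F_i=(f_r)_i-\int\partial_lM^r_{ij}(y)\,(D_{-y}v)_j(D_{-y}v)_l\,dy .
\]
The pressure is included in $F$. By (\ref{eq:band}) and (\ref{eq:besov}) at order $2p$,
\be
\|F\|_p\le CB^2r^{2s-1}+\|f_r\|_p .
\label{eq:F}
\ee

The field $w$ is a trigonometric polynomial in $x$, and all the terms of its equation
have finite norm $\|\cdot\|_p$. We may thus multiply by $u^{p-2}w$, where
$u=(|w|^2+\alpha^2)^{1/2}$ and $\alpha>0$, and average. The first two terms give
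$\av{(\partial_t+v\cdot\nabla)u^p}/p$, which vanishes by stationarity and
incompressibility. The Hessian of $u^p/p$ with respect to $w$ is at least
$(p-1)u^{p-2}$, so
\[
(p-1)\,\nu\av{u^{p-2}|\nabla w|^2}\le\|F\|_p\|w\|_p^{p-1}.
\]
H\"older's inequality gives
$\|\nabla w\|_p^2\le\av{u^{p-2}|\nabla w|^2}\,\|u\|_p^{2-p}$. Letting $\alpha\to0$ we
obtain $(p-1)\nu\|\nabla w\|_p^2\le\|F\|_p\|w\|_p$. Bernstein's inequality and
(\ref{eq:F}) now give (\ref{eq:damp}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
Since $\log\Lambda_p$ is affine in $p$, both $Z_p=S_p/\Lambda_p$ and
$b_p=\av{|v_r|^p}/\Lambda_p$ are log-convex in $p$. We have $Z_2\le1$, because
$S_2\le r^2\av{|\nabla v|^2}$, and $Z_3\le A$. This proves the upper bound in
(\ref{eq:two}).

The Lemma with $p=3/2$, $s=1/3$ and $B=(A\eg)^{1/3}$ gives
$\nu\|v_r\|_{3/2}\le C(A\eg)^{2/3}r^{5/3}$, that is $b_{3/2}\le CA$. Also $b_3\le CA$
by (\ref{eq:band}). Hence
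\be
\av{|v_r|^p}\le CA\,\Lambda_p(r)\qquad(3/2\le p\le3).
\label{eq:bp}
\ee
Since $|k|\le2/r$ in the band, $b_2\ge d(r)/4$. For $p\ge2$, log-convexity gives
\[
b_p\ge b_2\,(b_2/b_{3/2})^{2(p-2)}\ge c\,d(r)^{2p-3}A^{4-2p}.
\]
By (\ref{eq:band}) this is the lower bound in (\ref{eq:two}). Finally,
$G_p=Z_pZ_3^{-p/3}(r/\eta)^{4(3-p)/3}$, and $c\,d^3A^{-2}\le Z_p\le A$ on $[2,3]$. This
proves (\ref{eq:viscous}).
\end{proof}

We now compare (\ref{eq:slope}) with the inertial range slope. From here on we choose
units with $L=\eg=1$ and put $Re=1/\nu$. Along a sequence of flows with $Re\to\infty$,
we write $X\lap Y$ if $X\le Re^{o(1)}Y$ uniformly in the scale, and $X\approx Y$ if also
$Y\lap X$. Constants and powers of $\log Re$ are thus ignored.

Let $\zeta$ be a non-negative concave function on $(0,\infty)$, with $\zeta(3)=1$ and
$\zeta(2)>2/3$. Then $\zeta$ is non-decreasing, and $\tau(p)=\zeta(p)-p/3$ is positive
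for $p<3$ and negative for $p>3$. We denote by $\zeta'$ the left derivative and put
$h_*=\zeta'(3)<1/3$. A \emph{$\zeta$-sequence} is a sequence of flows with
$Re\to\infty$ and
\be
A\approx1,\qquad S_p(r)\lap r^{\zeta(p)}\quad(0<r\le1)\quad\mbox{for each } p\ge1.
\label{eq:H}
\ee
Only the upper bound in (\ref{eq:scaling}) is required, so viscosity is free to reduce
the increments. We say that \emph{G-ESS holds for the pair} $(p,q)$, with $p,q\neq3$, if
$G_p(r)\approx G_q(r)^{\rho(p,q)}$ for $0<r\le1/16$. This is much weaker than
(\ref{eq:gess}) with a fixed relative error.

\begin{theorem}
{\rm(a)} Let $3/2\le p<3<q$, or $2\le p<q<3$. If G-ESS holds for $(p,q)$ along a
$\zeta$-sequence, then $\zeta$ is affine on $[p,3]$. If $\|f\|_{3/2}\lap1$, the same is
true for all $1\le p<3<q$.

{\rm(b)} For $2\le p<3<q$, every $\zeta$-sequence satisfies, at its dissipative scales,
\be
\frac{G_p(\ell)}{G_q(\ell)^{\rho(p,q)}}\lap Re^{-\kappa(p)},\qquad
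\kappa(p)=\frac{1-(3-p)h_*-\zeta(p)}{1+h_*}.
\label{eq:kappa}
\ee
Here $\kappa(p)>0$ unless $\zeta$ is affine on $[p,3]$.

{\rm(c)} Suppose that the codimensions $\zeta(p)-p\zeta'(p)$ are at most $3$. There is a
$\zeta$-sequence of smooth steady flows, with $S_p(r)\approx r^{\zeta(p)}$ for all
$p\ge1$ and $\eta\le r\le1/16$, for which G-ESS holds for all $p,q>3$. It holds for all
$p,q\ge p_0$, where $1\le p_0<3$, if $\zeta$ is affine on $[\max(p_0,3/2),3]$. Along this
sequence the ratio in (\ref{eq:kappa}) is $\gap Re^{-\kappa(p)}$ at all scales $r\le1/16$.
\end{theorem}

Parts (a) and (c) give the classification stated in the abstract, for codimensions not
exceeding the dimension of space and for the class of forces (\ref{eq:A}). Parts (b) and
(c) show that $\kappa(p)$ is optimal in this class.

\begin{proof}[Proof of (a) and (b)]
We first locate a dissipative scale $\ell=2^{-j}\eta$. By (\ref{eq:two}),
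$c\,d(\ell)\ell^2/\nu\le S_2(\ell)\le(A\ell)^{2/3}$. Hence
$2^{-4j/3}\le CA^{2/3}(1+j^2)$, so $-j\le C(1+\log A)$ and $\ell\lap\eta=\nu^{3/4}$. By
(\ref{eq:two}) at order $4$,
\[
c\,d(\ell)^5A^{-4}\nu\le S_4(\ell)\lap\ell^{\zeta(4)}\le\ell .
\]
Hence $2^j(1+j^2)^{-5}\lap Re^{1/4}$ and $j\le C\log Re$. It follows that
$d(\ell)\approx1$ and $\nu\lap\ell\lap\nu^{3/4}$.

Every subsequence therefore has a further subsequence on which $\nu\approx\ell^{1+h}$,
with a fixed $h\in[0,1/3]$. It is enough to argue on these. Theorem 1 becomes
\be
S_s(\ell)\approx\ell^{\lambda(s)}\quad(2\le s\le3),\qquad\lambda(s)=1-(3-s)h .
\label{eq:line}
\ee
Comparison with (\ref{eq:H}) gives $\lambda\ge\zeta$ on $[2,3]$. Since
$\lambda(3)=\zeta(3)$, we get $h\le h_*<1/3$.

Let $2\le p<q<3$. By (\ref{eq:line}), $G_s(\ell)\approx\ell^{(3-s)(1/3-h)}$ for $s=p,q$.
G-ESS then forces $\tau(p)/(3-p)=\tau(q)/(3-q)$. The graph of the concave function $\tau$
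has three collinear points, at $p$, $q$ and $3$, so $\zeta$ is affine on $[p,3]$.

Now let $p<3<q$, so that $\rho=\rho(p,q)<0$. Since $S_3(\ell)\approx\ell$, (\ref{eq:H})
gives $G_q(\ell)\lap\ell^{\tau(q)}$, and thus
\be
G_q(\ell)^{\rho}\gap\ell^{\tau(p)}.
\label{eq:high}
\ee
For $p\ge2$, the ratio in (\ref{eq:kappa}) is then
$\lap\ell^{\lambda(p)-\zeta(p)}\approx\nu^{(\lambda(p)-\zeta(p))/(1+h)}$. The last
exponent is at least $\kappa(p)$, because $h\le h_*$. This proves (b).

If G-ESS holds for $(p,q)$, then (\ref{eq:high}) yields
\be
S_p(\ell)\gap\ell^{\zeta(p)}.
\label{eq:sat}
\ee
We shall deduce that the mean slope of $\zeta$ on some interval $[p,p']$, with
$p<p'\le3$, is at most $h$. This suffices, since on $(0,3)$ the slope is non-increasing
and at least $h_*\ge h$. For $p\ge2$, (\ref{eq:line}) and (\ref{eq:sat}) give
$\zeta(p)\ge\lambda(p)$, which is the claim with $p'=3$.

For $1<p<2$, suppose that $\av{|v_r|^p}\lap\ell^{\,b}(r/\ell)^a$ for all $r$, with
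$0<a\le3$. We also have $\av{|v_r|^p}\lap r^{\zeta(p)}$ by (\ref{eq:band}). Since
$\zeta(p)\le1<p$, we can choose $\theta\in(0,1)$ with $(1-\theta)\zeta(p)+3\theta<p$.
Applying (\ref{eq:besov}) to the weighted geometric mean of the two bounds, we find
\be
S_p(\ell)\lap\ell^{(1-\theta)\zeta(p)+\theta b}.
\label{eq:theta}
\ee
By (\ref{eq:sat}), $\zeta(p)\ge b$. For $3/2\le p<2$, (\ref{eq:bp}) provides the required
bound with $a=4-p$ and $b=\lambda(p)$. The claim follows, again with $p'=3$.

For $1<p<3/2$ and $\|f\|_{3/2}\lap1$, we use the Lemma with $s=\zeta(2p)/2p<1/2$. It gives
$\av{|v_r|^p}\lap\nu^{-p}r^{p+\zeta(2p)}$, so that $a=p+\zeta(2p)$ and $b=\zeta(2p)-ph$.
This is the claim with $p'=2p$. There remains $p=1$. If $\zeta(1)=1$, then $\zeta$ is
constant on $[1,3]$. Otherwise (\ref{eq:theta}) holds with the same $\theta$ at all orders
$s>1$ close to $1$. Using $S_1\le S_s^{1/s}$ and (\ref{eq:sat}), and letting $s\to1$ in the
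exponents, we obtain $\zeta(1)\ge\zeta(2)-h$.
\end{proof}

\begin{proof}[Proof of (c)]
We realize the multifractal picture \cite{frisch} with disjoint eddies. Take $p_1=3$ and
$p_2,p_3,\dots$ dense in $[1,\infty)$. Let $\lambda_n(s)=c_n+h_ns$ be the left tangent to
$\zeta$ at $p_n$. Then $0\le c_n\le3$, $h_1=h_*$, and $\inf_n\lambda_n(p)=\zeta(p)$ for
$p\ge1$. For $p>3$ the infimum may be restricted to $p_n>3$.

For a large integer $J$, put $r_i=2^{-i}$ and $\nu=r_J^{1+h_*}$, so that $J\approx1$. For
$2\le i\le J$ and $1\le n\le i$, reserve a group of $\lceil i^{-3}r_i^{c_n-3}\rceil$ dyadic
cubes of side $r_i$. Its volume $\mu_{i,n}$ satisfies
\[
i^{-3}r_i^{c_n}\le\mu_{i,n}\le i^{-3}r_i^{c_n}+r_i^3\le2r_i^{c_n}.
\]
The total volume is at most $\sum_{i\ge2}(i^{-2}+i\,8^{-i})<1$. The cubes can therefore be
placed without overlap, in order of decreasing size.

Fix a smooth solenoidal field $V\neq0$ supported in $[1/4,3/4]^3$. We call the group $(i,n)$
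\emph{filled} if
\be
r_i^{\lambda_n(3/2)}\le\nu^{-3/2}r_i^{5/2},
\label{eq:fill}
\ee
which is the constraint (\ref{eq:bp}) at order $3/2$. In each cube of a filled group, let $v$
be a rescaled copy of $V$ with amplitude $r_i^{h_n}$. Elsewhere let $v=0$. Then $v$ is a
steady solution of (\ref{eq:ns}) with $f=P\,\nabla\cdot\sigma$, where
$\sigma=v\otimes v-\nu\nabla v$.

Condition (\ref{eq:fill}) holds for all $n$ when $r_i\ge\nu^{3/4}$, because
$\lambda_n(3/2)\ge\zeta(3/2)\ge1/2$. It holds for all $i\le J$ when
$\lambda_n(3/2)\ge\lambda_1(3/2)$, because $\nu\le r_i^{1+h_*}$. This second case includes
$n=1$. It includes every $p_n>3$, for which $\lambda_n(3)\ge\lambda_1(3)$ and $h_n\le h_*$.
It includes all $n$ if $\zeta$ is affine on $[3/2,3]$.

Put $R=\max(r,r_J)$. At most two eddies contribute to an increment. Hence, for $p\ge1$,
\be
S_p(r)\le C\sum_{i,n}r_i^{\lambda_n(p)}\min(1,r/r_i)^p
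\le CJ^2R^{\zeta(p)}(r/R)^p\le CJ^2r^{\zeta(p)},
\label{eq:up}
\ee
where we used $0<\zeta(p)\le p$. For the lower bound, the average over $e$ of
$s^{-p}\int|e\cdot D_{se}V|^p\,dx$ is continuous and positive on $0<s\le1/4$, and has a
positive limit at $s=0$. When $r\le r_i/4$, the increments of an eddy only involve its own
cube. Each filled group with $r_i\ge4r$ therefore gives
\be
S_p(r)\ge c\,J^{-3}r_i^{\lambda_n(p)}(r/r_i)^p .
\label{eq:low}
\ee
For fixed $n$ and $r\le2^{-n-2}$, take the largest $i\le J$ with $r_i\ge4r$, so that
$R\le r_i\le8R$. For $2^{-n-2}<r\le1/16$, use the group $(2,1)$. Choosing $n$ with
$\lambda_n(p)$ arbitrarily close to $\zeta(p)$, we conclude that
\be
S_p(r)\approx R^{\zeta(p)}(r/R)^p,\qquad G_p(r)\approx R^{\tau(p)}
\label{eq:exact}
\ee
in the following cases: for all $p\ge1$ if $r\gap\nu^{3/4}$; at all scales if $p\ge3$ or
$\zeta$ is affine on $[p,3]$; and at all scales and all $p\ge1$ if $\zeta$ is affine on
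$[3/2,3]$. G-ESS holds for any two orders obeying (\ref{eq:exact}) at all scales. Moreover,
(\ref{eq:low}) with $n=1$ shows that the ratio in (\ref{eq:kappa}) is always
$\gap R^{\lambda_1(p)-\zeta(p)}\ge\nu^{\kappa(p)}$.

It remains to check the force and the dissipation. As in (\ref{eq:up}),
\[
\av{|D_y\sigma|^{3/2}}\le C\sum_{\rm filled}
\left(r_i^{\lambda_n(3)}+\nu^{3/2}r_i^{\lambda_n(3/2)-3/2}\right)
\min(1,|y|/r_i)^{3/2}\le CJ^2|y|,
\]
since both terms in parentheses are at most $r_i$. Writing
$(f_r)_a=\int\partial_lM^r_{ab}(y)(D_{-y}\sigma)_{bl}\,dy$, we get
$\|f_r\|_{3/2}\lap r^{-1/3}$. A filled group dissipates a fixed multiple of
$\nu\mu_{i,n}r_i^{2h_n-2}$. This quantity is at most $2$, by (\ref{eq:fill}) and
$\lambda_n(2)=\frac23\lambda_n(3/2)+\frac13\lambda_n(3)$. For the group $(J,1)$ it is at
least $J^{-3}$. Thus $\eg\approx1$ and $A\approx1$. A change of the velocity unit by a factor
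$\approx1$ makes $\eg=1$ and preserves all the conclusions.
\end{proof}

The argument given in \cite{gess} for (\ref{eq:gess}) rests on an infinitely divisible cascade
with two scale dependent parameters. One may hope to save the cascade by giving it more
freedom. The general propagator form \cite{cgh} states that $|\delta v(\ell)|$ has the law of
$W|\delta v(r)|$, where $W\ge0$ is an independent multiplier. We allow the law of $W$ to depend
arbitrarily on $r$, $\ell$ and $Re$.

\begin{theorem}
Along a $\zeta$-sequence, let $\ell$ be a dissipative scale, and let $r\le Re^{-a}$, with $a>0$
fixed, be a scale at which $S_p(r)\approx r^{\zeta(p)}$ for $p=2,5/2,3$. If there are random
variables $W\ge0$ with $S_p(\ell)\approx\av{W^p}S_p(r)$ for these three orders, then $\zeta$ is
affine on $[2,3]$.
\end{theorem}

\begin{proof}
Let $H=S_2S_3/S_{5/2}^2$. By (\ref{eq:line}), $H(\ell)\approx1$. Since
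$\av{W^{5/2}}^2\le\av{W^2}\av{W^3}$, we have $H(r)\lap H(\ell)$. But
$H(r)\approx r^{\zeta(2)+\zeta(3)-2\zeta(5/2)}$, and this exponent is negative unless $\zeta$
is affine on $[2,3]$.
\end{proof}

Independent multipliers can only increase the flatness factor $H$. In a multifractal
$\zeta$-sequence, $H$ grows as a power through the inertial range, and the equations force it
back to $Re^{o(1)}$ at $\ell$.

Theorem 2 leaves room for G-ESS above the third order, in particular for the pair $(5,6)$
displayed in \cite{gess}. This possibility disappears if (\ref{eq:krs}) is also required. Below,
$\eg_r$ may be the average over a ball of $2\nu|\Sigma|^2$, with $\Sigma$ the rate of strain, or
the average over a segment of the surrogate $15\nu(e\cdot\Sigma e)^2$.

\begin{theorem}
Let $q>3$ and $2\le p<q$, $p\neq3$. Consider a $\zeta$-sequence with $\av{|\nabla v|^q}<\infty$
and $G_q(r)\lap\av{\eg_r^{q/3}}$ for $0<r\le1/16$. If G-ESS holds for $(p,q)$, then $\zeta$ is
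affine on $[\min(p,3),q]$.
\end{theorem}

\begin{proof}
Let $m_s=\av{|e\cdot\Sigma e|^s}$ and $\phi(s)=\log m_s$, a convex function. For $1\le s\le q$
we have $S_s(r)\le m_sr^s$, and $S_s(r)/r^s\to m_s$ as $r\to0$. Also $m_2=1/(15\nu)$. Jensen's
inequality and the equivalence of norms on symmetric matrices give
$\av{\eg_r^{q/3}}\le Cm_{2q/3}/m_2^{q/3}$. Letting $r\to0$ in the hypothesis, we get
\[
\phi(q)-\phi(2q/3)-\frac q3\left[\phi(3)-\phi(2)\right]\le o(\log Re).
\]
The left hand side equals
\[
\frac q3\int_2^3\left[\phi'(qt/3)-\phi'(t)\right]dt=\int_2^qK(s)\,\phi''(s)\,ds,
\]
where $K(s)=\frac q3[\min(3,s)-\max(2,3s/q)]$. The kernel $K$ is concave and positive on $(2,q)$,
so $K(s)\ge c\min(s-2,q-s)$. The distance of $\phi$ from its chord on $[2,q]$ is at most
$\int_2^q\min(s-2,q-s)\phi''(s)\,ds$, and is therefore $o(\log Re)$. Since
$\log G_s(0)=\phi(s)-s\phi(3)/3$ vanishes at $s=3$, we obtain
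\[
G_s(0)\approx G_2(0)^{3-s}\qquad(2\le s\le q).
\]
By (\ref{eq:line}), $m_3\ge S_3(\ell)/\ell^3\approx\ell^{-2}$. Hence
$G_2(0)\lap\ell^{4/3}/\nu\approx\ell^{1/3-h}$, a negative power of $Re$. G-ESS at $r\to0$ then
requires $\rho(p,q)=(3-p)/(3-q)$. So the points of the graph of $\zeta$ at $p$, $3$ and $q$ are
collinear, and concavity concludes the proof.
\end{proof}

Our results bear on both the theory and the use of G-ESS. For a force of natural size,
Theorems 2 and 4 show that (\ref{eq:gess}) and (\ref{eq:krs}) can hold at all orders and scales
along a $\zeta$-sequence only if $\zeta$ is affine on $[1,\infty)$. These are the exponents of
the $\beta$-model \cite{frisch}. All strictly concave exponents are excluded, among them those of
She and Leveque \cite{sl}, $\zeta(p)=p/9+2-2(2/3)^{p/3}$. For these $\rho(6,5)\simeq1.73$, whereas
Theorem 4 requires $3/2$.

The violation which the equations force is small. The same exponents give $h_*\simeq0.291$ and
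$\kappa(2)\simeq0.0099$, so a hundredfold increase of $Re$ changes $Re^{-\kappa(2)}$ by less than
$5\%$. Our asymptotic statements therefore do not contradict the data of \cite{gess}, nor the use
of G-ESS as an approximation.

Let us finally state the limits of the analysis. The bounds (\ref{eq:H}) are hypotheses taken
from the usual phenomenology, and we have not derived them for flows stirred at large scales.
The flows of Theorem 2(c) are forced at all scales. Whether G-ESS above the third order can be
realized with strictly concave exponents and a smooth large scale force remains open.

\end{document}
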